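# An elementary proof of the total variation invariance principle for stochastic series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bally and Caramellino proved that low-influence multilinear polynomials in independent variables satisfying Doeblin's condition obey an invariance principle in total variation. They also proved that, for such polynomials, convergence in law implies convergence in total variation. We give a short proof from first principles, with explicit constants and with the improved exponents of Kosov and Zhukova. It uses no Malliavin calculus, no Carbery–Wright inequality and no theory of log-concave measures. The main step is an induction on the degree, driven by an integration by parts on the circle.

## 1. The theorem and its background

Fix $r,\varepsilon\in(0,1)$. Call a sequence $Z=(Z_k)$ *admissible* if the $Z_k$ are independent, have mean $0$ and variance $1$, and satisfy Doeblin's condition: for some $z_k\in\mathbb R$,
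$$
\mathbb P(Z_k\in dx)\ge \varepsilon\,\mathbf 1_{\{|x-z_k|<2r\}}\,dx. \tag{1}
$$
For a multi-index $\alpha=(\alpha_1,\dots,\alpha_m)$, put $|\alpha|=m$ and $Z^\alpha=Z_{\alpha_1}\cdots Z_{\alpha_m}$. Coefficients $c(\alpha)$ are symmetric and vanish when two indices coincide. As in [1], set
$$
S_N(c,Z)=\sum_{1\le|\alpha|\le N}c(\alpha)Z^\alpha,\qquad 
|c|_m^2=\sum_{|\alpha|=m}c(\alpha)^2,\qquad 
\|c\|_N^2=\sum_{m=1}^N|c|_m^2,
$$
$$
\delta_m(c)^2=\sup_k\sum_{|\alpha|=m-1}c(\alpha,k)^2,\qquad 
\bar\delta_N(c)=\sum_{m=1}^N\delta_m(c).
$$
We always assume $0<|c|_N\le\|c\|_N<\infty$, so the series converges in $L^2$.

Let $d_k(X,Y)$ be the supremum of $|\mathbb Eg(X)-\mathbb Eg(Y)|$ over $g\in C^k(\mathbb R)$ with $\sum_{j=0}^k\|g^{(j)}\|_\infty\le1$. Then $d_0$ is the total variation distance (allowing measurable $g$ gives the same supremum), and $d_1$ metrizes convergence in law. Finally, put
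$$
B_N=\frac{35N^2}{\varepsilon^{1/2}r^{3/2}},\qquad 
\mathcal E_N(c)=\exp\Big(-\frac{(2\varepsilon r)^N}{3N^2}\,\frac{|c|_N^2}{\delta_N(c)^2}\Big).
$$

**Theorem.** *Let $Z$, $Z'$ and all the $Z^n$ be admissible. Write $S=S_N(c,Z)$ and $L=\max(N,M)$.*

**(a) Comparison of distances.** *Let $S'=S_M(c',Z')$ and $\beta=\min(1,|c|_N,|c'|_M)$. For every $k\ge1$,*
$$
d_0(S,S')\le\big(4B_L+(k+1)k^k\big)\Big(\frac{d_k(S,S')}{\beta^k}\Big)^{\frac1{kL+1}}+2\mathcal E_N(c)+2\mathcal E_M(c').
$$

**(b) Convergence.** *Suppose that $S_M(c_n,Z^n)\to X$ in law, $\delta_M(c_n)\to0$, and $\underline C:=\liminf|c_n|_M>0$. Then $S_M(c_n,Z^n)\to X$ in total variation. Moreover, with $\beta=\min(1,|c|_N,\underline C)$,*
$$
d_0(S,X)\le(4B_L+2)\Big(\frac{d_1(S,X)}{\beta}\Big)^{\frac1{L+1}}+2\mathcal E_N(c).
$$

**(c) Invariance principle.** *If $\|Z_k\|_4,\|Z'_k\|_4\le M_4$ for all $k$, then*
$$
d_0\big(S_N(c,Z),S_N(c,Z')\big)\le10M_4\sqrt N\,B_N\Big(\frac{\|c\|_N^2\,\bar\delta_N(c)}{|c|_N^3}\Big)^{\frac1{3N+1}}+4\mathcal E_N(c).
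$$

Parts (b) and (c) give the main results of [1], Theorems 1.1, 1.5 and 1.6, under weaker moment assumptions. The estimates in [1] involve an unspecified universal constant $p_*\ge1$. Section 5 derives them in their printed form with $p_*=1$, the value giving the best rate.

### Previous proofs

The invariance principle for weak distances is due to Rotar' [13] and to Mossel, O'Donnell and Oleszkiewicz [10]. Nourdin and Poly [12] proved a qualitative total variation version for homogeneous sums.

Bally and Caramellino [1, 2] obtained quantitative versions. They use a Malliavin-type calculus with Sobolev norm estimates, the Carbery–Wright inequality [4], and an iterated martingale Hoeffding inequality.

The simplest previous proof that I know, which also has the best exponents, is that of Kosov and Zhukova [8]. They obtain the exponent $1/(kL+1)$ of part (a), in a more general setting. They split off a uniform component of each variable, bound the effect of a small shift on the law of $S$, and then smooth. Their argument imports three results:

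1. Kosov's theorem on fractional smoothness of polynomial images of log-concave measures [7a], sharpened in [7b]. This carries the main difficulty, and rests on the localization lemma and the Carbery–Wright inequality.
2. A lower bound for a conditional variance, from [12] or [2].
3. The iterated Hoeffding inequality of [2].

### What is new

We keep the outline of [8] but need none of these three results. The first two are replaced by the short induction in Section 2, and the third by a few lines in Section 3. The contribution is the proof; the exponents are not new.

A uniform variable on $[-1,1]$ is a coordinate of a uniform point on the sphere, so it can be rotated without changing its law. Along a rotation, a polynomial becomes a trigonometric polynomial in one variable. Integration by parts in that variable reduces the regularity of the polynomial to that of a random directional derivative.

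Kane [6] used rotations in a similar way to prove anticoncentration for Gaussian polynomials. There the direction is independent of the point, so differentiation lowers the degree. Here that independence fails. The new device is to **split off a sum of $N$ independent uniform variables and spend one summand on each derivative**. In the remaining summands the degree does drop, and the induction closes.

## 2. The induction on the degree

We measure regularity by Kosov's modulus (see [7b]):
$$
\sigma(X,h)=\sup\big\{\mathbb E\varphi'(X):\ \varphi\in C^1(\mathbb R),\ |\varphi|\le h,\ |\varphi'|\le1\big\}.
$$
It is at most $1$, and does not change when a constant is added to $X$. We write $\|\cdot\|$ for the Euclidean norm of the entries of a matrix or tensor.

Let $\xi_k=(U_k,V_k,W_k)$, $1\le k\le n$, be independent and uniform on the unit sphere of $\mathbb R^3$. By Archimedes' theorem, each of the vectors $U,V,W$ is uniform on $[-1,1]^n$.

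We start with linear forms. The next lemma is a crude form of known cube slicing bounds [3], written using the spherical representation of uniform sums (cf. [9]).

**Lemma 1.** *For every nonzero $b\in\mathbb R^n$ and every nonzero matrix $A$ with $n$ columns,*
$$
\sigma(b\cdot U,h)\le\frac{\sqrt6\,h}{|b|},\qquad 
\mathbb E\frac1{\max(|AV|,|AW|)}\le\frac6{\|A\|}.
$$

*Proof.* By scaling, assume $|b|=\|A\|=1$.

First, $b\cdot U$ has a density bounded by $\sqrt6/2$. If some $b_k^2\ge\frac12$, this already holds for the summand $b_kU_k$. Otherwise use
$$
|\sin x/x|\le(1+x^2/3)^{-1/2},
$$
which follows from $|\sin x|\le1$ when $x^2\ge\frac32$, and from $0\le\sin x/x\le e^{-x^2/6}$ when $x^2\le\frac32$. Since $2b_k^2\le1$, Bernoulli's inequality gives
$$
|\mathbb Ee^{it\,b\cdot U}|\le\prod_k(1+b_k^2t^2/3)^{-1/2}\le\prod_k(1+t^2/6)^{-b_k^2}=\frac1{1+t^2/6}.
$$
Fourier inversion yields the density bound.

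The vector $(b\cdot U,b\cdot V,b\cdot W)=\sum_k b_k\xi_k$ is rotation invariant. It therefore has the law of $R\xi_1$, with $R\ge0$ independent of $\xi_1$. For $s>0$,
$$
\mathbb E\min(s^{-1},R^{-1})=s^{-1}\,\mathbb P(|b\cdot U|\le s)\le\sqrt6,
$$
so $\mathbb ER^{-1}\le\sqrt6$. The first claim follows, because
$$
\mathbb E\varphi'(RU_1)=\mathbb E\frac{\varphi(R)-\varphi(-R)}{2R}\le\sqrt6\,h.
$$

The same representation gives
$$
\mathbb E\big((b\cdot V)^2+(b\cdot W)^2\big)^{-1/2}
=\mathbb ER^{-1}\;\mathbb E(1-U_1^2)^{-1/2}\le\frac{\pi\sqrt6}2.
$$
Now $|AV|^2+|AW|^2$ is a convex combination of the quantities $(b\cdot V)^2+(b\cdot W)^2$, where $b$ runs over the normalized nonzero rows of $A$. By convexity of $x^{-1/2}$, the same bound holds for $\mathbb E(|AV|^2+|AW|^2)^{-1/2}$. Passing to the maximum costs a factor $\sqrt2$, and $\pi\sqrt3<6$. ∎

The next lemma is the integration by parts. Regularizing the denominator by $\eta^2$ is a device used in [11].

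**Lemma 2.** *Let $F$ be a polynomial of degree at most $N$ on $\mathbb R^n$, and put $P=V\cdot\nabla F(U)$ and $Q=W\cdot\nabla F(U)$. If $\varphi\in C^1(\mathbb R)$, $|\varphi|\le h$ and $|\varphi'|\le1$, then for every $\eta>0$,*
$$
\mathbb E\varphi'(F(U))\le\frac{6Nh}{\pi\eta}+\mathbb E\frac{\eta^2}{P^2+Q^2+\eta^2}.
$$

*Proof.* Multiply $\varphi'(F(U))$ by $1=(P^2+Q^2+\eta^2)/(P^2+Q^2+\eta^2)$ and split the numerator. Since $V$ and $W$ can be interchanged, it suffices to bound the term with numerator $P^2$ by $3Nh/(\pi\eta)$.

Put
$$
U_t=U\cos t+V\sin t,\qquad V_t=V\cos t-U\sin t.
$$
For each $t$, the triple $(U_t,V_t,W)$ has the law of $(U,V,W)$. Let $P_t,Q_t$ be the corresponding values of $P,Q$. These are trigonometric polynomials in $t$ of degree at most $N$, and $\frac d{dt}F(U_t)=P_t$.

The function $w_t=P_t/(P_t^2+Q_t^2+\eta^2)$ satisfies $|w_t|\le1/(2\eta)$. The numerator of its derivative is a trigonometric polynomial of degree at most $3N$, so it vanishes identically or has at most $6N$ zeros on the circle. Hence the circle splits into at most $6N$ arcs on which $w$ is monotone, and $\int_0^{2\pi}|w'_t|\,dt\le6N/\eta$.

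Averaging over $t$ and integrating by parts,
$$
\mathbb E\frac{\varphi'(F(U))\,P^2}{P^2+Q^2+\eta^2}
=\frac1{2\pi}\,\mathbb E\int_0^{2\pi}w_t\,\frac d{dt}\varphi(F(U_t))\,dt
=-\frac1{2\pi}\,\mathbb E\int_0^{2\pi}w'_t\,\varphi(F(U_t))\,dt
\le\frac{3Nh}{\pi\eta}.\qquad∎
$$

For a polynomial $f$ of degree $N$, let $D^Nf$ denote the constant tensor of its partial derivatives of order $N$.

**Proposition 3.** *Let $U^1,\dots,U^N$ be independent and uniform on $[-1,1]^n$, and let $\rho_1,\dots,\rho_N>0$. For every polynomial $f$ of degree $N\ge1$ on $\mathbb R^n$ and every $h>0$,*
$$
\sigma\big(f(\rho_1U^1+\dots+\rho_NU^N),h\big)\le18N^2\tau,\qquad
\tau=\Big(\frac h{\rho_1\cdots\rho_N\|D^Nf\|}\Big)^{1/N}.
$$

*Proof.* The case $N=1$ follows from Lemma 1. Let $N\ge2$ and $X=\sum_{j<N}\rho_jU^j$. Take $U^N=U$, with $(U,V,W)$ independent of $X$. Set $u=h/(6\tau)$ and $\eta=2u/\pi$, so that $6Nh/(\pi\eta)=18N\tau$.

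Let $|\varphi|\le h$ and $|\varphi'|\le1$. Lemma 2, applied conditionally on $X$, gives
$$
\mathbb E\varphi'\big(f(X+\rho_NU)\big)\le18N\tau+\mathbb E\frac{\eta^2}{P^2+Q^2+\eta^2}, \tag{2}
$$
where $P=\rho_NV\cdot\nabla f(X+\rho_NU)$ and $Q=\rho_NW\cdot\nabla f(X+\rho_NU)$.

Now condition on $(U,V,W)$ instead. Define the linear map $Av=D^{N-1}(v\cdot\nabla f)$, and note that $\|A\|=\|D^Nf\|$. Almost surely, $P$ is a polynomial in $X$ of degree $N-1$, with top derivative $\rho_NAV$.

The function $\eta^2/(x^2+\eta^2)$ is bounded by $1$. It is the derivative of $\eta\arctan(x/\eta)$, which is bounded by $u$. The induction hypothesis therefore gives
$$
\mathbb E_X\frac{\eta^2}{P^2+\eta^2}\le18(N-1)^2\Big(\frac u{\rho_1\cdots\rho_N|AV|}\Big)^{\frac1{N-1}}.
$$
The same holds with $Q,W$ in place of $P,V$. Take the better of the two bounds and average over $(U,V,W)$. By Jensen's inequality and Lemma 1, the last term of (2) is at most
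$$
18(N-1)^2\Big(\frac{6u}{\rho_1\cdots\rho_N\|D^Nf\|}\Big)^{\frac1{N-1}}=18(N-1)^2\tau.
$$
Since $N+(N-1)^2\le N^2$, the proof is complete. ∎

## 3. Passing to Doeblin variables

**Proposition 4.** *If $Z$ is admissible, then for every $h>0$,*
$$
\sigma\big(S_N(c,Z),h\big)\le B_N\big(h/|c|_N\big)^{1/N}+\mathcal E_N(c).
$$

*Proof.* We may assume that only $Z_1,\dots,Z_n$ occur. Indeed, the truncated series converge in $L^2$, their norms $|\cdot|_N$ converge, and truncation does not increase $\delta_N$. The bound on $\mathbb E\varphi'$ thus passes to the limit for each $\varphi$.

*Splitting.* Take $\rho_1=r$ and $\rho_2=\dots=\rho_N=r/N$, and let $\zeta=\sum_j\rho_jU^j$. Each coordinate $\zeta_k$ lies in $(-2r,2r)$ and has density at most $1/(2r)$. By (1), the law of $Z_k$ dominates $p$ times the law of $z_k+\zeta_k$, where $p=2\varepsilon r\le\frac12$. So we may write
$$
Z_k=\chi_k(z_k+\zeta_k)+(1-\chi_k)Y_k,
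$$
where the $\chi_k$ are Bernoulli with mean $p$, and all the $\chi_k,\zeta_k,Y_k$ are independent.

Given $(\chi,Y)$, the series is a polynomial $f(\zeta)$ of degree at most $N$, with
$$
\|D^Nf\|=N!\sqrt T,\qquad T=\sum_{|\alpha|=N}c(\alpha)^2\chi^\alpha.
$$
Put $\mu=p^N|c|_N^2$. Since $N!/N^{N-1}\ge2e^{-N}$, on the event $T>\mu/4$ we have
$$
\rho_1\cdots\rho_N\|D^Nf\|\ge(r\sqrt p/e)^N|c|_N.
$$
Apply Proposition 3 on this event, and $|\varphi'|\le1$ on its complement. As $18e/\sqrt2<35$, we get
$$
\sigma\big(S_N(c,Z),h\big)\le B_N\big(h/|c|_N\big)^{1/N}+\mathbb P(T\le\mu/4).
$$

*The lower tail of $T$.* We use a simple form of Janson's argument [5]. Setting one $\chi_k$ equal to $1$ increases $T$ by at most $N\delta_N(c)^2$. Setting $\chi_{\alpha_1},\dots,\chi_{\alpha_N}$ all equal to $1$ thus increases it by at most $\Delta=N^2\delta_N(c)^2$. By independence, $\Lambda(t)=\mathbb Ee^{-tT}$ satisfies, for $t\ge0$,
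$$
-\Lambda'(t)=\sum_{|\alpha|=N}c(\alpha)^2\,p^N\,\mathbb E\big[e^{-tT}\mid\chi^\alpha=1\big]\ge\mu e^{-t\Delta}\Lambda(t).
$$
Integration gives $\Lambda(1/\Delta)\le\exp(-(1-e^{-1})\mu/\Delta)$. By Markov's inequality,
$$
\mathbb P(T\le\mu/4)\le e^{\mu/(4\Delta)}\Lambda(1/\Delta)\le e^{-\mu/(3\Delta)}=\mathcal E_N(c).\qquad∎
$$

## 4. Proof of the theorem

The remaining steps are standard. We include them to keep the proof self-contained.

**Smoothing.** Let $g$ be continuous with $|g|\le1$. For $k\ge1$ and $h>0$, set
$$
g_h(x)=\mathbb Eg\big(x+\tfrac hk(U_1+\dots+U_k)\big).
$$
This averages $g$ successively $k$ times over intervals of radius $h/k$. Hence $\|g_h^{(j)}\|_\infty\le(k/h)^j$ for $0\le j\le k$.

For $|t|\le h$, the test functions $\varphi(x)=\pm\frac12\int_x^{x+t}g$ show that $|\mathbb Eg(X+t)-\mathbb Eg(X)|\le2\sigma(X,h)$. Consequently, for any random variables $X,Y$,
$$
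d_0(X,Y)\le2\sigma(X,h)+2\sigma(Y,h)+\sup_{|g|\le1}|\mathbb Eg_h(X)-\mathbb Eg_h(Y)|. \tag{3}
$$

**Proof of (a).** Let $\tau=(d_k(S,S')/\beta^k)^{1/(kL+1)}$. If $\tau=0$, the laws coincide. If $\tau\ge1$, the claim follows from $d_0\le2$.

Otherwise take $h=\beta\tau^L\le1$ in (3). By Proposition 4, the first two terms add up to at most $4B_L\tau+2\mathcal E_N(c)+2\mathcal E_M(c')$. The last term is at most
$$
(k+1)(k/h)^k\,d_k(S,S')=(k+1)k^k\tau.\qquad∎
$$

**Proof of (b).** The laws of $S_M(c_n,Z^n)$ are Cauchy for $d_1$, and $\mathcal E_M(c_n)\to0$. By (a), they are Cauchy for $d_0$. They therefore converge in total variation, necessarily to the law of $X$. For the estimate, apply (a) with $k=1$ and $S'=S_M(c_n,Z^n)$, and let $n\to\infty$. ∎

**Proof of (c).** We use Lindeberg's replacement method, as in [10, 13].

First we prove Bonami's inequality. Let $H$ be a multilinear polynomial of degree at most $d$ in independent variables $X_1,\dots,X_n$, each with mean $0$, variance $1$ and $L^4$ norm at most $M_4$. Note that $M_4\ge1$. We claim that
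$$
\|H\|_4\le(2M_4)^d\|H\|_2. \tag{4}
$$
Write $H=a+X_nb$, where $a,b$ do not involve $X_n$ and $\deg b\le d-1$. Using $|\mathbb EX_n^3|\le M_4^2$ and $4M_4^2|ab^3|\le2a^2b^2+2M_4^4b^4$, we get
$$
\mathbb EH^4\le\mathbb Ea^4+8\,\mathbb Ea^2b^2+3M_4^4\,\mathbb Eb^4\le\big(\|a\|_4^2+4M_4^2\|b\|_4^2\big)^2.
$$
Since $\|H\|_2^2=\|a\|_2^2+\|b\|_2^2$, induction on $n$ proves (4).

Suppose now that $c$ has finite support, and replace $Z_k$ by $Z'_k$ one index at a time. At step $k$ we compare $G_k+Z_kH_k$ with $G_k+Z'_kH_k$, where $G_k,H_k$ depend only on the other variables. By orthogonality,
$$
\|H_k\|_2^2=\sum_{m=1}^Nm\cdot m!\sum_{|\alpha|=m-1}c(\alpha,k)^2.
$$
As $m\cdot m!\le N^N$, we have $\|H_k\|_2^2\le N^N\bar\delta_N(c)^2$ and $\sum_k\|H_k\|_2^2\le N^N\|c\|_N^2$.

Expand $\psi\in C_b^3(\mathbb R)$ to second order at $G_k$. The terms of order at most two have equal expectations, so step $k$ costs at most $\frac13\|\psi'''\|_\infty M_4^3\|H_k\|_4^3$. Summing and using (4) with $d=N-1$,
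$$
\big|\mathbb E\psi(S_N(c,Z))-\mathbb E\psi(S_N(c,Z'))\big|
\le\frac{(2M_4\sqrt N)^{3N}}{24}\,\|\psi'''\|_\infty\,\|c\|_N^2\,\bar\delta_N(c). \tag{5}
$$
This extends to general $c$ by truncation.

Finally, put
$$
\tau=2M_4\sqrt N\Big(\frac{\|c\|_N^2\,\bar\delta_N(c)}{|c|_N^3}\Big)^{\frac1{3N+1}},\qquad h=|c|_N\tau^N,
$$
and apply (3) with $k=3$. Since $\|g_h'''\|_\infty\le27/h^3$, inequality (5) bounds the last term of (3) by $\tau$. Proposition 4 bounds the sum of the other two by $4B_N\tau+4\mathcal E_N(c)$. As $4B_N+1\le5B_N$, this proves (c). ∎

## 5. The statements as printed in [1]

This section only translates between the two formulations. Theorem 1.1 of [1] is contained in the first assertion of (b).

Theorems 1.5 and 1.6 of [1] assume $\|Z_k\|_q\le M_q$ for all $k,q$. They assert that, for some universal $p_*\ge1$,
$$
d_0\big(S_N(c,Z),S_N(c,Z')\big)\le C_{N+1}(1+\|c\|_N)\left(\frac{\bar\delta_N(c)^{\theta}}{|c|_N^{6p_*\theta}}+e^{-\kappa_N|c|_N^2/\bar\delta_N(c)^2}\right) \tag{6}
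$$
and, in the setting of (b),
$$
d_0(S,X)\le C_LK\left(\frac{d_1(S,X)^{\vartheta}}{\gamma^{p_*L\vartheta}}+e^{-\kappa_N|c|_N^2/\delta_N(c)^2}\right). \tag{7}
$$
Here
$$
\theta=\frac1{4+3p_*N},\qquad \vartheta=\frac1{2+p_*L},\qquad \kappa_N=\frac{(\varepsilon^2r/2)^N}N,
$$
$$
\gamma=\min\big(|c|_N^{2/N},\underline C^{2/M}\big),\qquad K=1+\|c\|_N+\limsup_n\|c_n\|_M.
$$
The constant $C_N$ is a universal multiple of a product of universal powers of $N!$, $e^{M_q}$, $1/r$ and $1/\varepsilon$, for some universal $q$.

Our prefactors are bounded by constants of this form. Our exponential term is at most those in (6) and (7), because $4^N\ge3N$ and $\delta_N\le\bar\delta_N$.

Since $d_0\le2$, we may lower the exponent in (c) to $\theta$, and the exponent in (b) to $\vartheta$. From $|c|_N\le\|c\|_N$ we get
$$
\Big(\frac{\|c\|_N^2\,\bar\delta_N(c)}{|c|_N^3}\Big)^\theta\le\|c\|_N^{(6p_*-1)\theta}\,\frac{\bar\delta_N(c)^\theta}{|c|_N^{6p_*\theta}}.
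$$
Also, $\gamma^L\le\beta^2$ if $\beta<1$, and $\gamma^L\le K^2$ if $\beta=1$. In both cases,
$$
\beta^{-\vartheta}\le K^{2p_*\vartheta}\,\gamma^{-p_*L\vartheta}.
$$
Thus (6) holds whenever $(6p_*-1)\theta\le1$, and (7) holds whenever $2p_*\vartheta\le1$. **Both therefore hold in every degree with $p_*=1$.** They also hold for every $p_*\ge1$ when $N\ge2$, respectively $L\ge2$. In the remaining linear case, the same computation covers every $p_*\ge1$ if the factors $1+\|c\|_N$ and $K$ are squared.
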